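\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\bS}{\mathbf S}
\DeclareMathOperator{\hel}{hel}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
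\newtheorem{remark}[theorem]{Remark}

\title[Adding alcoved polytopes]{Adding alcoved polytopes beyond simplices\\ and beyond type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Early, K\"uhne and Monin proved that a Minkowski sum of alcoved polytopes of type $A$ is alcoved as soon as all pairwise sums are, and that for two simplices this can be tested on six coordinates at a time. We extend both theorems. For every root system we find the exact number of summands that have to be tested. It is two in type $A$, three in types $B_n$ and $C_n$, and $n-1$ in type $D_n$, for $n\ge4$. In type $A$ we characterize all pairs with an alcoved sum through optimal matchings. If the two polytopes have $r$ and $s$ more facets than simplices of the same dimensions, then $6r+2s+6$ coordinates at a time suffice, and the coefficient of $s$ is optimal. No constant bound exists, even for positroid polytopes, and the general decision problem is strongly coNP-complete.
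\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Phi$ be a finite crystallographic root system spanning a Euclidean space $V$. A nonempty polytope in $V$ is \emph{$\Phi$-alcoved} if it is the solution set of inequalities $\langle\alpha,x\rangle\le c_\alpha$ with $\alpha\in\Phi$ and $c_\alpha\in\R$. These polytopes go back to Lam and Postnikov \cite{LP07,LP18}. When no root system is named we mean type $A_{n-1}$, with roots $e_{ij}=e_i-e_j$ in the hyperplane $\cH_n=\{x_1+\dots+x_n=0\}$, which we identify with $\R^n/\R(1,\dots,1)$. An alcoved polytope $P\subset\cH_n$ is then given by
\[
x_i-x_j\le a_{ij}\quad (i,j\in[n]),\qquad\text{where } a_{ij}=\max_{x\in P}\,(x_i-x_j).
\]
We call $a=(a_{ij})$ the \emph{parameter matrix} of $P$. The parameter matrices are exactly the matrices with zero diagonal that satisfy $a_{ik}\le a_{ij}+a_{jk}$. For $X\subseteq[n]$, the \emph{restriction} $P|_X$ is the alcoved polytope whose parameter matrix is the principal submatrix of $a$ on $X$.

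Two alcoved polytopes are \emph{compatible} if their Minkowski sum is alcoved. Our subject is the following problem of Early, K\"uhne and Monin.

\begin{problem}[{\cite[Problem 1.1]{EKM}}]\label{prob}
Characterize the compatible pairs of alcoved polytopes.
\end{problem}

\subsection{Earlier work}
There are two main theorems in \cite{EKM}, both in type $A$. By the first, pairwise compatible polytopes have an alcoved sum. By the second, two alcoved \emph{simplices} are compatible if and only if all their restrictions to at most six elements are. The same paper gives a test by alternating cycles that applies to one pair of normal cones at a time, and it proposes positroid polytopes as a further class to study. More recently, Qu and Lee characterized the posets for which the simplices of Stanley's triangulation have an alcoved sum \cite{QLa}, and studied which facet normals occur in sums of staircase simplices \cite{QLb}.

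We rely on the known description of a single alcoved polytope by shortest paths and optimal transport; see \cite{JL16,GP17,Tra17,DKM}. The use of alternating cycles to intersect two cones spanned by roots is taken from \cite[Section 12]{Pos09} and \cite[Section 3]{EKM}.

\subsection{Results}
Define the \emph{Helly number} $\hel(\Phi)$ as the least $h\ge1$ with the following property: a finite family of $\Phi$-alcoved polytopes has a $\Phi$-alcoved sum whenever every subfamily with at most $h$ members does. The first theorem of \cite{EKM} says that $\hel(A_n)\le2$. In Section~\ref{sec:types} we compute this number in all types.

\begin{mainthm}\label{thm:A}
The Helly numbers of the irreducible root systems are as follows.
\begin{center}
\begin{tabular}{ccccccccc}
\toprule
$\Phi$ & rank $\le2$ & rank $3$ & $A_n$ & $B_n,\,C_n,\,F_4$ & $D_n$ & $E_6$ & $E_7$ & $E_8$\\
\midrule
$\hel(\Phi)$ & $1$ & $2$ & $2$ & $3$ & $n-1$ & $4$ & $5$ & $7$\\
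\bottomrule
\end{tabular}
\end{center}
Here $n\ge4$. For reducible $\Phi$ the Helly number is the maximum over the components.
\end{mainthm}

So testing pairs is enough precisely when every component has type $A$ or rank at most three.

The rest of the paper is in type $A$. Let $I,J\subset[n]$ be disjoint sets of the same size. A \emph{matching} $M$ from $I$ to $J$ is a set of arcs $i\to j$ that form a bijection $I\to J$. Its cost is $a(M)=\sum_{(i\to j)\in M}a_{ij}$. We call $M$ \emph{$P$-optimal} if it has least cost among the matchings from $I$ to $J$, and \emph{$P$-rigid} if it is the only such matching. Section~\ref{sec:matchings} answers Problem~\ref{prob} in these terms.

\begin{mainthm}\label{thm:B}
For alcoved polytopes $P,Q\subset\cH_n$ the following are equivalent.
\begin{enumerate}[(i)]
\item $P$ and $Q$ are compatible.
\item For all disjoint $I,J\subset[n]$ of the same size, some matching from $I$ to $J$ is both $P$-optimal and $Q$-optimal.
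\item Every $P$-rigid matching is $Q$-optimal.
\end{enumerate}
\end{mainthm}

Condition (iii) is a system of linear inequalities in the parameters of $Q$. Hence the polytopes compatible with $P$ form a convex cone, which strengthens the first theorem of \cite{EKM}; see Corollary~\ref{cor:convex}.

In Section~\ref{sec:reduction} we remove the restriction to simplices from the six-element theorem. The \emph{excess} of a polytope $P$ is its number of facets minus $(\dim P+1)$, and a point has excess zero. Thus the excess vanishes exactly for simplices.

\begin{mainthm}\label{thm:C}
Let $P,Q\subset\cH_n$ be alcoved polytopes of excess $r$ and $s$. They are compatible if and only if $P|_X$ and $Q|_X$ are compatible for all $X\subseteq[n]$ with
\[
|X|\le\min\{\,6r+2s+6,\ 2\dim P+2\,\}.
\]
\end{mainthm}

The case $r=s=0$ is the second theorem of \cite{EKM}, and our proof does not use that theorem. By Example~\ref{ex:sharp}, the bound $2\dim P+2$ is attained in every positive dimension, and the coefficient of $s$ cannot be lowered. We do not know the best coefficient of $r$.

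In Section~\ref{sec:simplex} we describe all polytopes compatible with a given simplex by explicit inequalities, none of which is redundant if the simplex is full-dimensional. Finally, Section~\ref{sec:limits} shows that two natural further improvements are impossible, the second one unless $\mathrm P=\mathrm{NP}$.

\begin{mainthm}\label{thm:D}
\begin{enumerate}[(i)]
\item For every even $n\ge6$ there are two incompatible polytopes of connected positroids on $n$ elements whose restrictions to any $n-5$ elements are compatible.
\item Deciding from two integer parameter matrices whether the polytopes are compatible is coNP-complete, even if the entries are written in unary.
\end{enumerate}
\end{mainthm}

\section{Sums in arbitrary root systems}\label{sec:types}

This section proves Theorem~\ref{thm:A}. As in \cite[Section 2]{EKM}, we first pass from polytopes to \emph{root subspaces}, that is, subspaces spanned by roots.

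For a polytope $P$ and $u\in V$, let $P^u$ be the face on which $u$ is maximal. Let $L_P(u)$ be the space of vectors that are constant on $P^u$. Since $(P+Q)^u=P^u+Q^u$, we have
\begin{equation}\label{eq:L}
L_{P+Q}(u)=L_P(u)\cap L_Q(u).
\end{equation}

\begin{lemma}\label{lem:spans}
A polytope $P$ is $\Phi$-alcoved if and only if $L_P(u)$ is a root subspace for all $u\in V$.
\end{lemma}
\begin{proof}
If $P$ is alcoved, the affine hull of a face is cut out by the defining inequalities that are equalities on it. Conversely, if $L_P(0)$ is a root subspace, then root equations cut out the affine hull of $P$. For a facet $P^u$, choose a root $\alpha\in L_P(u)\setminus L_P(0)$. It is constant on the facet but not on $P$, so $\alpha$ or $-\alpha$ defines the facet.
\end{proof}

The next definition borrows its name from matroid theory.

\begin{definition}
A \emph{spike} with $m\ge2$ legs consists of a subspace $W$ that is not a root subspace and root subspaces $W_1,\dots,W_m\supset W$ such that the sum of the spaces $W_i/W$ is direct. It is \emph{thin} if $W$ is a line and all $W_i$ are planes.
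\end{definition}

In a spike we have $W\ne0$ and $W_i\neq W$. Therefore
\begin{equation}\label{eq:rank}
m\le\rank\Phi-1,\quad\text{with equality only for thin spikes.}
\end{equation}

\begin{proposition}\label{prop:spikes}
\begin{enumerate}[(i)]
\item If $h\ge1$ and no spike has more than $h$ legs, then $\hel(\Phi)\le h$.
\item Suppose that a thin spike with $m$ legs is given, and that $W_1+\dots+W_m$ has a complementary root subspace $K$ for which $W+K$ is not a root subspace. Then $\hel(\Phi)\ge m$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Take a family of alcoved polytopes whose sum is not alcoved. By Lemma~\ref{lem:spans} and \eqref{eq:L}, there are a vector $u$ and a subfamily $P_1,\dots,P_m$ such that the spaces $L_i=L_{P_i}(u)$ do not intersect in a root subspace. Choose $m$ minimal, so that $m\ge2$. Put $W=\bigcap_iL_i$ and $W_i=\bigcap_{j\ne i}L_j$. The $W_i$ are root subspaces by minimality, and $W_i\cap\sum_{j\ne i}W_j\subseteq W_i\cap L_i=W$. This is a spike, so $m\le h$. The sum $P_1+\dots+P_m$ is not alcoved, which proves (i).

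(ii) Let $P_j$ be a segment perpendicular to the hyperplane $H_j=K+\sum_{i\ne j}W_i$. Then $L_{P_j}(u)$ is $H_j$ or $V$. For $J\subsetneq[m]$, the intersection $\bigcap_{j\in J}H_j=K+\sum_{i\notin J}W_i$ is a root subspace. So all proper subfamilies have alcoved sums. The total sum is not alcoved, because $\bigcap_{j}H_j=W+K$.
\end{proof}

Two further upper bounds are needed. We state them now and prove them after deducing the theorem.

\begin{lemma}\label{lem:AB}
A spike has at most three legs in type $B_n$, and at most two legs in type $A_{n-1}$.
\end{lemma}

\begin{lemma}\label{lem:E}
In type $E_n$ with $n\in\{6,7\}$, a line containing no root lies in at most $n-2$ root planes.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For reducible $\Phi$, the alcoved polytopes are the products of alcoved polytopes of the components, and they are added factorwise. This gives the last assertion. Types $B_n$ and $C_n$ have the same alcoved polytopes. All upper bounds now follow from Proposition~\ref{prop:spikes}(i), together with \eqref{eq:rank} and Lemmas~\ref{lem:AB} and~\ref{lem:E}.

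For the lower bounds we apply Proposition~\ref{prop:spikes}(ii) to the following thin spikes, written in the standard coordinates of \cite{Bou}. Each pair in braces spans one leg.
\begin{center}\small
\begin{tabular}{llll}
\toprule
$\Phi$ & $W$ spanned by & legs & $K$ spanned by\\
\midrule
$A_n$, $n\ge3$ & $e_{12}+e_{34}$ & $\{e_{12},e_{34}\}$, $\{e_{14},e_{32}\}$ & $e_{45},\dots,e_{n,n+1}$\\
$B_3$ & $e_1+e_2+e_3$ & $\{e_1+e_2,e_3\}$, $\{e_1+e_3,e_2\}$ & $0$\\
$B_n$, $n\ge4$ & $e_1+e_2+e_3+e_4$ & $\{e_1+e_i,e_j+e_k\}$, $\{i,j,k\}=\{2,3,4\}$ & $e_5,\dots,e_n$\\
$D_n$, $n\ge4$ & $e_1$ & $\{e_1+e_i,e_1-e_i\}$, $2\le i\le n$ & $0$\\
$F_4$ & $2e_1+e_2+e_3$ & $\{e_1+e_2,e_1+e_3\}$, $\{e_1,e_2+e_3\}$, & $0$\\
 & & $\{\frac12(e_1+e_2+e_3+e_4),e_1-e_4\}$ & \\
\bottomrule
\end{tabular}
\end{center}
In every row, the legs are independent modulo $W$, and all roots in $W+K$ lie in $K$.

In type $E$ we use the spike of type $D$ in the subsystems $D_5\subset E_6$, $D_6\subset E_7$ and $D_8\subset E_8$. The line $W$ still contains no root, since such a root would be an irrational multiple of the lattice vector $2e_1$. For $E_8$ take $K=0$. For $E_6$ and $E_7$ let $K$ be spanned by any root outside the span of the subsystem. The line $W$ already lies in $n-2$ root planes, so $W+K$ is not a root plane by Lemma~\ref{lem:E}.
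\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:AB}]
The orthogonal complements of the root subspaces of $B_n$ are the solution sets of equations $x_p=0$ and $x_p=\pm x_q$. So $L\subseteq\R^n$ is a root subspace if and only if $L^\perp$ has a basis of $\{0,\pm1\}$-vectors with pairwise disjoint supports. We call these vectors the \emph{blocks} of $L$. The root subspaces of $A_{n-1}$ are those of $B_n$ that lie in $\cH_n$, so we can treat both types together.

Take a spike with $m$ legs and with $n$ as small as possible. Then $W$ contains no root. Indeed, the quotient by a root deletes a coordinate or replaces two coordinates by their sum or difference. Under this map, images and preimages of root subspaces are root subspaces, so we would obtain a spike of the same type with smaller $n$. Moreover, $W$ lies in no coordinate hyperplane. Otherwise we could intersect all legs with that hyperplane, and they would remain root subspaces by the description through blocks.

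Put $d_i=\dim W_i/W\ge1$ and assume that $d_1$ is the smallest of these numbers. Let $c$ be the codimension of $W_1+W_2$ in $\R^n$. Each of the $c$ blocks $z$ of $W_1+W_2$ is a signed sum of blocks of $W_1$, and also a signed sum of blocks of $W_2$. We claim that the latter sum has at least two terms. Suppose instead that $\pm z$ is a block of $W_2$, and choose a block of $W_1$ that occurs in $z$. Its support contains two elements $p\ne q$, because $W$ lies in no coordinate hyperplane. Then the root $z_pe_p-z_qe_q$ lies in $W_1\cap W_2=W$, a contradiction.

It follows that $c+d_1=\codim W_2\ge2c$. As the legs are independent modulo $W$,
\[
d_1\ge c\ge d_3+\dots+d_m\ge(m-2)\,d_1 .
\]
Hence $m\le3$. In type $A$ all legs lie in $\cH_n$, so the middle inequality is strict and $m\le2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:E}]
Let the roots have squared length $2$, and suppose that the line lies in $m\ge2$ root planes. The roots in the span of two of these planes form a system of type $A_3$, $A_2\times A_1$ or $A_1^3$. In the last two types any two root planes share a root. In $A_3$, the only pair of root planes without a common root is, up to symmetry, $\Span(e_{12},e_{34})$ and $\Span(e_{14},e_{32})$. These meet in the line through $e_{12}+e_{34}=e_{14}+e_{32}$.

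Thus our line is spanned by a vector $u$ of squared length $4$, and the $i$-th plane is spanned by orthogonal roots $\alpha_i,\beta_i$ with $\alpha_i+\beta_i=u$. For $i\ne j$ we have $\langle\alpha_i,\alpha_j\rangle+\langle\alpha_i,\beta_j\rangle=2$. Both terms are at most $1$, so $\langle\alpha_i,\alpha_j\rangle=1$. Consequently the vectors $u/2,\ \alpha_1-u/2,\dots,\alpha_m-u/2$ are orthonormal. This shows that $m\le n-1$ and that $u,\alpha_1,\dots,\alpha_m$ have Gram determinant $4$. If $m=n-1$, they generate a sublattice of finite index in the root lattice, so $4$ is the determinant of the root lattice times the square of an integer. But this determinant is $3$ for $E_6$ and $2$ for $E_7$.
\end{proof}

\section{Compatibility and optimal matchings}\label{sec:matchings}

From now on $P,Q\subset\cH_n$ are alcoved polytopes with parameter matrices $a$ and $b$. We write $h_P$ for the support function and $e_I=\sum_{i\in I}e_i$. An arc $i\to j$ is \emph{tight} at $x\in P$ if $x_i-x_j=a_{ij}$, and a matching is tight if all its arcs are. We begin with a standard consequence of linear programming duality.

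\begin{lemma}\label{lem:duality}
Let $I,J$ be disjoint sets of the same size and $u=e_I-e_J$. Then $h_P(u)$ is the least cost of a matching from $I$ to $J$. Such a matching is $P$-optimal if and only if it is tight at some point of $P$, and in that case it is tight at all points of $P^u$.
\end{lemma}
\begin{proof}
For $x\in P$ we have $\langle u,x\rangle\le a(M)$, with equality exactly if $M$ is tight at $x$. So it suffices to find $x\in P$ with $\langle u,x\rangle\ge\min_Ma(M)$. Duality for the assignment problem \cite[Chapter 17]{Sch03} gives numbers $p_i,q_j$ with $p_i-q_j\le a_{ij}$ and $\sum_Ip_i-\sum_Jq_j=\min_Ma(M)$. Put $x_v=\min_{j\in J}(a_{vj}+q_j)$. Then $x\in P$ by the triangle inequalities, $x_i\ge p_i$ on $I$, and $x_j\le q_j$ on $J$.
\end{proof}

The parameter matrix $a+b$ defines the smallest alcoved polytope $R$ containing $P+Q$. Hence $P$ and $Q$ are compatible if and only if the nonnegative function
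\[
\gamma=h_R-h_P-h_Q
\]
vanishes. By Lemma~\ref{lem:duality}, $\gamma(e_I-e_J)=0$ if and only if some matching from $I$ to $J$ is optimal for both $P$ and $Q$. All our results in type $A$ rest on the following description of a smallest obstruction. Note that a subset of a rigid matching is rigid.

\begin{proposition}\label{prop:conflict}
Suppose that $P$ and $Q$ are not compatible. Then there are $k\ge2$ and $2k$ distinct elements $i_t,j_t\in[n]$, indexed by $t\in\Z/k$, with the following properties.
\begin{enumerate}[(i)]
\item $M=\{i_t\to j_t\}_t$ is $P$-rigid and $M'=\{i_t\to j_{t+1}\}_t$ is $Q$-rigid.
\item If a matching with fewer than $k$ arcs is rigid for one of $P,Q$, then it is optimal for the other.
\end{enumerate}
\end{proposition}

We call such a pair $(M,M')$ a \emph{minimal conflict} of size $k$.

\begin{proof}
Fix $u\in\cH_n$ and points $x\in P^u$, $y\in Q^u$. Form a directed graph $\Gamma$ on $[n]$ with an \emph{upper} edge $i\to j$ for every arc $i\to j$ tight at $x\in P$, and a \emph{lower} edge $j\to i$ for every arc $i\to j$ tight at $y\in Q$. For a simple directed cycle $C$ in $\Gamma$ let
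\[
u_C=\sum_{(i\to j)\in C\text{ upper}}e_{ij}=\sum_{(j\to i)\in C\text{ lower}}e_{ij}.
\]
This vector has entries in $\{0,\pm1\}$, and it is maximized on $P$ at $x$ and on $Q$ at $y$. As $h_R$ is sublinear,
\begin{equation}\label{eq:sublinear}
u=\sum_C\lambda_Cu_C\ \text{ with }\lambda_C\ge0\quad\Longrightarrow\quad\gamma(u)\le\sum_C\lambda_C\,\gamma(u_C).
\end{equation}
By Farkas' lemma, $u$ is a nonnegative combination of the roots of arcs tight at $x$, and also of those tight at $y$. The two sets of coefficients together form a circulation on $\Gamma$. Decomposing it into cycles expresses $u$ as in \eqref{eq:sublinear}. Since $\gamma$ is not identically zero, we conclude that $\gamma(e_I-e_J)>0$ for some disjoint $I,J$ of a common size $k$. Choose $k$ minimal. Then $k\ge2$, and (ii) holds.

Now take $u=e_I-e_J$. Put the average of all $P$-optimal matchings from $I$ to $J$ on the upper edges, and the average of all $Q$-optimal ones on the lower edges. By Lemma~\ref{lem:duality} this is a circulation on $\Gamma$, and it sends flow $1$ through each vertex of $I\cup J$. Let $\Gamma_0$ be its support. Call a directed cycle of $\Gamma_0$ \emph{short} if it misses a vertex of $I\cup J$. Short cycles satisfy $\gamma(u_C)=0$ by the choice of $k$, and all other cycles satisfy $u_C=u$.

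Suppose that a short cycle exists. Decompose the circulation into cycles so that this one has positive weight. The cycles that are not short then have total weight $\mu<1$, and $(1-\mu)u$ is a nonnegative combination of vectors $u_C$ with $C$ short. By \eqref{eq:sublinear} we get $\gamma(u)=0$, a contradiction.

So there is no short cycle. A $P$-optimal matching $M$ and a reversed $Q$-optimal matching $M'$ therefore form a single cycle through $I\cup J$. The graph $\Gamma_0$ has no parallel edges, because its upper edges start in $I$ and its lower edges start in $J$. Any further edge would thus create a short cycle. Hence $M$ and $M'$ are rigid, and numbering along the cycle gives (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If $P$ and $Q$ are compatible, then $\gamma=0$, which gives (ii). Clearly (ii) implies (iii). If $P$ and $Q$ are not compatible, the matching $M$ of a minimal conflict violates (iii).
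\end{proof}

\subsection{Consequences for the type fan}
Two alcoved polytopes are compatible exactly when their parameter matrices lie in a common cone of the type fan \cite[Section 2.1]{EKM}. So the following corollary says that the star of every cone of this fan is convex.

\begin{corollary}\label{cor:convex}
The parameter matrices of the alcoved polytopes compatible with $P$ form a convex polyhedral cone. It is defined by the triangle inequalities and the inequalities $b(M)\le b(N)$, where $M$ is $P$-rigid and $N$ has the same sources and sinks as $M$.
\end{corollary}

\begin{remark}
If $Q_1$ and $Q_2$ are compatible with $P$, then so is the smallest alcoved polytope containing $Q_1+Q_2$, whether or not $Q_1$ and $Q_2$ are compatible with each other. When they are, this polytope is $Q_1+Q_2$, and induction recovers \cite[Theorem A]{EKM}.
\end{remark}

\section{Reduction to small subsets}\label{sec:reduction}

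In this section we prove Theorem~\ref{thm:C}. By Theorem~\ref{thm:B}, compatibility passes to restrictions, and a minimal conflict of size $k$ yields incompatible restrictions to $2k$ elements. The task is therefore to bound $k$. A point is compatible with every polytope, so we assume that $P$ and $Q$ have positive dimension.

Call $i$ and $j$ equivalent if $x_i-x_j$ is constant on $P$, that is, if $a_{ij}+a_{ji}=0$. There are $\dim P+1$ classes. Translations do not affect which matchings are optimal, so we may assume that $0\in P$. Then $a_{ij}$ depends only on the classes of $i$ and $j$, and we use the same symbol for an element and its class.

\begin{definition}
The \emph{facet graph} $G_P$ is the directed graph on the classes that has an edge $i\to j$ of length $a_{ij}$ for every facet $x_i-x_j\le a_{ij}$ of $P$.
\end{definition}

The facets define $P$. So by linear programming duality, $G_P$ is strongly connected and $a_{ij}$ is the length of a shortest path from $i$ to $j$. We will use three observations, where $r$ is the excess of $P$.
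\begin{enumerate}[(G1)]
\item An arc $i\to j$ is tight at $x$ if and only if all edges of a shortest path from $i$ to $j$ are.
\item Shortest paths for different arcs of a $P$-rigid matching have no common vertex. Otherwise exchanging the two sinks would not increase the cost.
\item $G_P$ has $r$ more edges than vertices. Hence at most $r$ vertices have in-degree at least two, and the kernel of the incidence matrix has dimension $r+1$.
\end{enumerate}

Fix a minimal conflict $M=\{i_t\to j_t\}$, $M'=\{i_t\to j_{t+1}\}$ of size $k$. We call $t\in\Z/k$
\begin{align*}
\text{\emph{forward} if}\quad & a_{i_tj_{t+1}}=a_{i_ti_{t+1}}+a_{i_{t+1}j_{t+1}},\\
\text{\emph{backward} if}\quad & b_{i_{t+1}j_{t+1}}=b_{i_{t+1}i_t}+b_{i_tj_{t+1}}.
\end{align*}
Exchanging $P$ and $Q$ and reversing the cyclic numbering interchanges the two notions. So it suffices to prove the next two lemmas for forward indices.

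\begin{lemma}\label{lem:merge}
At most $r$ indices are not forward, and at most $s$ indices are not backward.
\end{lemma}
\begin{proof}
Choose shortest paths $\mu_t$ from $i_t$ to $j_t$ in $G_P$. They are disjoint by (G2). Suppose that $t$ is not forward, and let $\pi$ be a shortest path from $i_t$ to $j_{t+1}$. Then $\pi$ avoids $i_{t+1}$, and $\mu_{t+1}$ avoids $i_t$. The longest common final segment of $\pi$ and $\mu_{t+1}$ therefore begins at a vertex that the two paths enter by different edges. So $\mu_{t+1}$ contains a vertex of in-degree at least two, and (G3) applies.
\end{proof}

Call $T\subset\Z/k$ \emph{sparse} if it has no two cyclically consecutive elements.

\begin{lemma}\label{lem:sparse}
If $T$ is a sparse set of forward indices, then $\{i_t\to i_{t+1}\}_{t\in T}$ is $P$-rigid. If $T$ is a sparse set of backward indices, then $\{i_{t+1}\to i_t\}_{t\in T}$ is $Q$-rigid.
\end{lemma}
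\begin{proof}
After a rotation we may assume that $T\subseteq\{1,\dots,k-1\}$. The matching $M'\setminus\{i_k\to j_1\}$ is $Q$-rigid and has fewer than $k$ arcs. Hence it is $P$-optimal, and so it is tight at some $x\in P$. For $t\in T$, both $i_t\to i_{t+1}$ and $i_{t+1}\to j_{t+1}$ are then tight at $x$, because $t$ is forward. Thus the matching in the statement is $P$-optimal.

Any other optimal matching with the same sources and sinks is also tight at $x$. It contains an arc $i_t\to i_{p+1}$ with $p,t\in T$ and $p<t$, and sparsity gives $p+1<t$. Since $i_{p+1}\to j_{p+1}$ is tight, so is $i_t\to j_{p+1}$. Hence the matching
\[
i_{p+1}\to j_{p+2},\ \dots,\ i_{t-1}\to j_t,\ i_t\to j_{p+1}
\]
is tight at $x$, and thus $P$-optimal. It has the same sources and sinks as $\{i_q\to j_q\}_{p<q\le t}\subseteq M$ but is different from it. This contradicts the rigidity of $M$.
\end{proof}

\begin{lemma}\label{lem:double}
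At most $2r+3$ indices are both forward and backward.
\end{lemma}
\begin{proof}
A subset of $\Z/k$ of size $\delta$ contains a sparse set of size $\lfloor\delta/2\rfloor$. So it is enough to show that $|T|\le r+1$ for every sparse set $T$ of such indices. For $t\in T$ choose shortest paths $\alpha_t$ from $i_t$ to $i_{t+1}$ and $\rho_t$ from $i_{t+1}$ to $i_t$, both in $G_P$. The paths $\alpha_t$ are pairwise disjoint by Lemma~\ref{lem:sparse} and (G2).

By the same lemma, $\{i_{t+1}\to i_t\}_{t\in T}$ is $Q$-rigid. It has fewer than $k$ arcs, so it is $P$-optimal. By (G1) there is a point $x\in P$ at which all edges of all the paths $\rho_t$ are tight.

Applying (G2) to $M$ shows that $i_t$ and $i_{t+1}$ lie in different classes. The closed walk $\alpha_t\rho_t$ therefore has positive length, so one of its edges is not tight at $x$. This edge belongs to $\alpha_t$ and to none of the other chosen paths. The closed walks $\alpha_t\rho_t$ thus give $|T|$ linearly independent vectors in the kernel of the incidence matrix, and $|T|\le r+1$ by (G3).
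\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Lemmas~\ref{lem:merge} and~\ref{lem:double} give $k\le r+s+(2r+3)$, that is, $2k\le6r+2s+6$. By (G2) the elements $i_1,\dots,i_k$ lie in different classes, so $k\le\dim P+1$.
\end{proof}

\section{Compatibility with a simplex}\label{sec:simplex}

We now make Corollary~\ref{cor:convex} explicit for simplices. An ordered set partition $\bS=(B_1,\dots,B_\ell)$ of $[n]$ defines the simplex $\Delta_\bS$ of all $x\in\cH_n$ that are constant on each block and satisfy
\[
x_{B_1}\le x_{B_2}\le\dots\le x_{B_\ell}\le x_{B_1}+1 .
\]
Up to translation and dilation, these are all alcoved simplices \cite[Section 4]{EKM}, where the blocks are listed in the opposite order. Let $\ell\ge2$. The facet graph is the directed cycle $B_1\to\dots\to B_\ell\to B_1$, so each arc $i\to j$ corresponds to a unique path in this cycle. The path is trivial if $i$ and $j$ share a block.

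\begin{definition}
A sequence $i_1,j_1,\dots,i_k,j_k$ of distinct elements with $k\ge2$ is \emph{$\bS$-alternating} if the paths of the arcs $i_t\to j_t$ have no common vertices and occur in this cyclic order. We identify sequences that differ by a rotation of $t\in\Z/k$.
\end{definition}

For $\bS=(1,\dots,n)$ this just means that the sequence is cyclically increasing.

\begin{theorem}\label{thm:simplex}
An alcoved polytope $Q$ is compatible with $\Delta_\bS$ if and only if
\begin{equation}\label{eq:cyclic}
\sum_{t\in\Z/k}b_{i_tj_t}\le\sum_{t\in\Z/k}b_{i_tj_{t+1}}
\end{equation}
for all $\bS$-alternating sequences. If $\Delta_\bS$ is full-dimensional, then none of these inequalities follows from the others together with the triangle inequalities.
\end{theorem}
\begin{proof}
The \emph{load} of a matching on an edge of the cycle is the number of its paths that use this edge. For two matchings with the same sources and sinks, the loads differ by the same constant on all edges. At a vertex of $\Delta_\bS$ all edges but one are tight. So by Lemma~\ref{lem:duality} and (G1), a matching is optimal if and only if it has load zero on some edge. In particular, optimal matchings with the same sources and sinks have equal loads. Together with (G2), this shows that a matching is rigid if and only if its paths are pairwise disjoint. Hence \eqref{eq:cyclic} is necessary, by Theorem~\ref{thm:B}.

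Conversely, let $(M,M')$ be a minimal conflict for $\Delta_\bS$ and $Q$. Renumber the arcs $i_t\to j_t$ of $M$ so that they form an $\bS$-alternating sequence. Their paths are separated by $k$ gaps, each containing at least one edge. As $M'$ is not optimal for $\Delta_\bS$, its load exceeds that of $M$ by a constant $c\ge1$. Deleting one arc makes $M'$ optimal by Proposition~\ref{prop:conflict}, so $c=1$. Thus $M'$ crosses every gap exactly once. It shares no arc with $M$, so each of its $k$ paths crosses at least one gap, and hence exactly one. This means that $M'=\{i_t\to j_{t+1}\}$. Since $b(M')<b(M)$, inequality \eqref{eq:cyclic} fails.

For the last assertion let $\bS=(1,\dots,n)$ and fix an alternating sequence $(i_t,j_t)$. Call the $2k$ arcs $i_t\to j_t$ and $i_t\to j_{t+1}$ \emph{special}. For $u\ne v$ let $|uv|\in[n-1]$ be the residue of $v-u$ modulo $n$. Put $b_{uv}=n^n+\varphi_{uv}$, where $\varphi_{uv}=0$ on special arcs and $\varphi_{uv}=n^{|uv|}$ otherwise. The triangle inequalities hold strictly, and \eqref{eq:cyclic} is an equality for the fixed sequence. We show that it is strict for every other alternating sequence $(u_p,v_p)$. A small increase of $b_{i_1j_1}$ then violates only the chosen inequality.

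The arc $u_p\to v_p$ is shorter than both $u_{p-1}\to v_p$ and $u_p\to v_{p+1}$. Suppose that these two arcs are special. Then $u_p$ is one of the $i_t$ and lies strictly between $u_{p-1}$ and $v_p$. This forces
\begin{equation}\label{eq:special}
(u_{p-1},u_p,v_p)=(i_{t-1},i_t,j_t)\quad\text{for some }t,
\end{equation}
so $u_p\to v_p$ is special too. Consequently, if some arc on the left of \eqref{eq:cyclic} is not special, then the right side has a non-special arc that is longer than all non-special arcs on the left. Its value of $\varphi$ exceeds the sum of $\varphi$ over the left side. If all arcs on the left are special, the inequality is strict unless all arcs on the right are special as well. In that case \eqref{eq:special} holds for every $p$, and the two sequences coincide.
\end{proof}

\begin{remark}
The criterion can be checked in polynomial time. Once $(i_1,j_1)$ is fixed, minimizing $\sum_t(b_{i_tj_{t+1}}-b_{i_tj_t})$ is a shortest path problem in an acyclic graph whose vertices are the pairs $(i,j)$.
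\end{remark}

The next example establishes the sharpness claims made after Theorem~\ref{thm:C}.

\begin{example}\label{ex:sharp}
Let $k\ge2$, $n=2k$ and $\bS=(\{i_1,j_1\},\dots,\{i_k,j_k\})$. Then $P=\Delta_\bS$ has dimension $k-1$. Define $Q$ by
\[
0\le x_{i_t}-x_{j_t}\le k+1,\qquad x_{i_t}-x_{j_{t+1}}\le k\qquad(t\in\Z/k).
\]
It has dimension $2k-1$ and $3k$ facets, so its excess is $s=k$. Computing shortest paths gives $b_{i_tj_t}=k+1$ and $b_{j_ti_t}=0$. For $u,v$ in different blocks, $b_{uv}$ is $k$ times the number of steps from the block of $u$ to the block of $v$.

Consider an $\bS$-alternating sequence in which exactly $m$ of the pairs have the form $(i_t,j_t)$. The right side of \eqref{eq:cyclic} minus the left side equals $k^2-(k+1)m$, which is negative only for $m=k$. Hence $P$ and $Q$ are incompatible, but all their proper restrictions are compatible. The number of elements needed is $2k=2\dim P+2=2s$.
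\end{example}

\section{Positroid polytopes and complexity}\label{sec:limits}

This last section proves the two parts of Theorem~\ref{thm:D}.

\subsection{Positroid polytopes}
Let $\Pi$ be a poset on $[n-1]$. Its order polytope $O(\Pi)$ is defined by $0\le x_v\le1$ and by $x_u\le x_v$ for $u\prec v$. We view it as an alcoved polytope on the index set $\{0,\dots,n-1\}$ by setting $x_0=0$. Then $a_{uv}=0$ if $u=0$ or $u\preceq v$, and $a_{uv}=1$ otherwise.

Suppose that the Hasse diagram of $\Pi$ is the path $1,2,\dots,n-1$ with some orientation. Put $\varepsilon_v=1$ if $v\prec v-1$ and $\varepsilon_v=0$ otherwise. The substitution $y_v=x_v-x_{v-1}+\varepsilon_v$ for $v<n$, together with $y_n=1-x_{n-1}$, maps $O(\Pi)$ onto the base polytope of a connected lattice path matroid, called a snake \cite{KMR18}. Lattice path matroids are positroids \cite{Oh11}. Up to translation, this substitution is the usual change of coordinates under which positroid polytopes become alcoved.

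\begin{proof}[Proof of Theorem~\ref{thm:D}(i)]
Let $n=2k\ge6$. Start from the zigzag order on $[2k-1]$ in which each even element lies below its two neighbors. Reverse the first cover relation to obtain $\Pi$, and reverse the last one instead to obtain $\Pi'$:
\begin{align*}
\Pi:&\quad 1\prec2\prec3\succ4\prec\cdots\prec2k-3\succ2k-2\prec2k-1,\\
\Pi':&\quad 1\succ2\prec3\succ4\prec\cdots\prec2k-3\succ2k-2\succ2k-1.
\end{align*}
Let $P=O(\Pi)$ and $Q=O(\Pi')$, and consider matchings from $\{0,2,\dots,2k-2\}$ to $\{1,3,\dots,2k-1\}$. A matching of cost zero for $P$ must contain $0\to1$, then $2\to3$, then $4\to5$, and so on. Symmetrically, the only matching of cost zero for $Q$ consists of $0\to2k-1$ and the arcs $2t\to2t-1$. So $P$ and $Q$ are incompatible by Theorem~\ref{thm:B}.

Now delete an element $v$ with $3\le v\le2k-3$. Both posets fall apart into a left part and a right part with no relations between them, so both restricted polytopes are products. It is enough to show that the left factors are compatible, since the right factors are symmetric to them. For the left factors, $a-b$ has entries in $\{0,-1\}$ in row $1$, entries in $\{0,1\}$ in column $1$, and zeros elsewhere. The element $1$ cannot be both a source and a sink. Hence $(a-b)(M')-(a-b)(M)\le1$ for any two matchings with the same sources and sinks. In a minimal conflict, however, integrality gives $a(M')-a(M)\ge1$ and $b(M)-b(M')\ge1$. So the left factors are compatible.

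Every minimal conflict of $P$ and $Q$, or of their restrictions, therefore involves all $n-5$ elements $3,\dots,2k-3$. It involves an even number of elements, and hence at least $n-4$.
\end{proof}

\subsection{Complexity}
We reduce from graph $3$-colorability. Encoding a hard problem by positions on a line with two-valued differences is an idea of Saxe \cite{Sax79}.

\begin{proof}[Proof of Theorem~\ref{thm:D}(ii)]
A pair $I,J$ violating Theorem~\ref{thm:B}(ii) can be verified by solving three assignment problems, so the problem lies in coNP.

Let $G$ be a graph with $m\ge3$ edges, and put $N=6m$. We label some of the positions $0,\dots,N$. All multiples of $6$ get a new label $o$. If edge number $e\in\{0,\dots,m-1\}$ is $vw$, then position $6e+2$ gets the label $v$ and position $6e+4$ gets the label $w$. To the steps $t=1,\dots,N$ we assign pairs $\lambda_t<\mu_t$, repeating with period six:
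\[
(0,1),\ (0,1),\ (-2,1),\ (0,1),\ (-1,0),\ (-1,0).
\]
A \emph{solution} is a sequence $p_0=0,p_1,\dots,p_N$ with $p_t-p_{t-1}\in\{\lambda_t,\mu_t\}$ that takes equal values at positions with equal labels. The three consecutive pairs of steps allow exactly the increments $\{0,1,2\}$, $\{\pm1,\pm2\}$ and $\{-2,-1,0\}$. So a solution exists if and only if $G$ is $3$-colorable.

Let $q=2N+1$, and define a polytope $Z\subset\R^{N+1}$ by $x_0=0$ and
\begin{align}
2q\lambda_t+1\le x_t-x_{t-1}&\le2q\mu_t+1&&\text{for }1\le t\le N,\label{eq:step}\\
|x_t-x_{t'}|&\le q&&\text{if $t,t'$ have the same label.}\label{eq:label}
\end{align}
Put $Z_c=Z\cap\{x_N=c\}$. After the substitution $x_N=x_0+c$, a nonempty $Z_c$ is an alcoved polytope on the indices $0,\dots,N-1$. We take $P=Z_{N-1/2}$ and $Q=Z_{N+1/2}$. Both are nonempty. Indeed, let $p$ start at $0$ and have the increments $(\lambda_t+\mu_t)/2$. The point $x_t=2qp_t+t$ has $x_N=N$ and satisfies all inequalities with slack more than $1$. The parameter matrices of $2P$ and $2Q$ are computed by shortest paths, and their entries are integers of size $O(N^2)$. We claim that $P$ and $Q$ are compatible if and only if there is no solution.

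Suppose first that there is no solution. A vertex $x$ of $Z$ is determined by a spanning tree of tight inequalities, so it is integral. Assume that $x_N=N$, and follow the path from $0$ to $N$ in the tree. Modulo $q$, an inequality \eqref{eq:label} contributes $0$ to $x_N-x_0$, and an inequality \eqref{eq:step} contributes $\pm1$. As $q>2N$, the path must use all $N$ steps. Hence $x_t=2qp_t+t$ with $p_t-p_{t-1}\in\{\lambda_t,\mu_t\}$. For equal labels, \eqref{eq:label} gives $2q|p_t-p_{t'}|\le q+N<2q$. So $p$ is a solution, contrary to our assumption.

Thus no vertex of $Z$ has $x_N\in[N-\frac12,N+\frac12]$. For a linear function $g$, the map $c\mapsto\max_{Z_c}g$ is piecewise affine and breaks only at values that $x_N$ takes at vertices. It is therefore affine on this interval, and $P+Q=2Z_N$ is alcoved.

Suppose now that $p$ is a solution. Let $x^*_t=2qp_t+t$, and let $U$ be the set of steps with increment $\mu_t$. In each period the $\mu_t$ sum to $4$, the $\lambda_t$ sum to $-4$, and the increments of $p$ sum to $0$. So each period contains steps inside and outside $U$. Since $m\ge3$, the set $U$ is not a cyclic interval of $\Z/N$. Hence $u=\sum_{t\in U}(e_t-e_{t-1})$, with indices modulo $N$, has at least four nonzero entries.

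We use the coordinates $y_t=x_t-x_{t-1}$, in which $u$ is $\sum_{t\in U}y_t$ up to a constant on each $Z_c$. At the point $y^*$ corresponding to $x^*$, the coordinates in $U$ are at their upper bounds and all others are at their lower bounds. The inequalities \eqref{eq:label} have slack more than $1$ there. It follows that
\[
y^*-\tfrac12e_t\in P^u\quad(t\in U),\qquad y^*+\tfrac12e_t\in Q^u\quad(t\notin U).
\]
So $P^u+Q^u$ has dimension at least $(|U|-1)+(N-|U|-1)=N-2$, and $L_{P+Q}(u)=\R u$. This is not a root subspace, so $P+Q$ is not alcoved by Lemma~\ref{lem:spans}.
\end{proof}

We close with two questions that our arguments leave open.

\begin{question}
What is the best bound in Theorem~\ref{thm:C} as a function of $r$ and $s$? For $r=0$ and $s\ge2$ it lies between $2s$ and $2s+6$.
\end{question}

\begin{question}
Can the compatibility of two order polytopes, or of two positroid polytopes, be decided in polynomial time?
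\end{question}

\begin{thebibliography}{KMR18}\small

\bibitem[Bou02]{Bou} N. Bourbaki, \emph{Lie groups and Lie algebras, Chapters 4--6}, Springer, 2002.

\bibitem[DKM24]{DKM} E. Delucchi, L. K\"uhne and L. M\"uhlherr, \emph{Combinatorial invariants of finite metric spaces and the Wasserstein arrangement}, arXiv:2408.15584.

\bibitem[EKM25]{EKM} N. Early, L. K\"uhne and L. Monin, \emph{When alcoved polytopes add}, arXiv:2501.17249.

\bibitem[GP17]{GP17} J. Gordon and F. Petrov, \emph{Combinatorics of the Lipschitz polytope}, Arnold Math. J. 3 (2017).

\bibitem[JL16]{JL16} M. Joswig and G. Loho, \emph{Weighted digraphs and tropical cones}, Linear Algebra Appl. 501 (2016).

\bibitem[KMR18]{KMR18} K. Knauer, L. Mart\'inez-Sandoval and J. L. Ram\'irez Alfons\'in, \emph{On lattice path matroid polytopes: integer points and Ehrhart polynomial}, Discrete Comput. Geom. 60 (2018).

\bibitem[LP07]{LP07} T. Lam and A. Postnikov, \emph{Alcoved polytopes I}, Discrete Comput. Geom. 38 (2007).

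\bibitem[LP12]{LP18} T. Lam and A. Postnikov, \emph{Alcoved polytopes II}, arXiv:1202.4015.

\bibitem[Oh11]{Oh11} S. Oh, \emph{Positroids and Schubert matroids}, J. Combin. Theory Ser. A 118 (2011).

\bibitem[Pos09]{Pos09} A. Postnikov, \emph{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not. (2009).

\bibitem[QL26a]{QLa} Y. Qu and J. Lee, \emph{On the facets of the Cayley polytope of Stanley's triangulation}, arXiv:2610.35668.

\bibitem[QL26b]{QLb} Y. Qu and J. Lee, \emph{Facet normals of Minkowski sums of staircase simplices}, arXiv:2610.35689.

\bibitem[Sax79]{Sax79} J. B. Saxe, \emph{Embeddability of weighted graphs in $k$-space is strongly NP-hard}, Proc. 17th Allerton Conference, 1979.

\bibitem[Sch03]{Sch03} A. Schrijver, \emph{Combinatorial optimization: polyhedra and efficiency}, Springer, 2003.

\bibitem[Tra17]{Tra17} N. M. Tran, \emph{Enumerating polytropes}, J. Combin. Theory Ser. A 151 (2017).

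\end{thebibliography}

\end{document}
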